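# ω-Regularity Modulo Theories at Polynomial Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temporal logics with regular expressions define all ω-regular languages, also when letters are described by the predicates of an effective Boolean algebra $\mathcal A$. The usual proof removes alternation and then eliminates states. It produces formulas of doubly exponential length with unboundedly nested stars. We show that both costs disappear once regular expressions may look ahead.

(1) Every alternating Büchi automaton modulo $\mathcal A$ has an equivalent formula of *polynomial* length, computable in polynomial time.

(2) Without regex intersection and complement, quasi-polynomial length suffices for nondeterministic automata, while alternating automata need exponential length.

(3) With bounded lookahead, every regular language has an expression of *star height one*.

All three constructions store the state of an automaton in the position at which an iteration of a star stops.

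## 1 Introduction

Veanes, Ball, Ebner and Saarikivi [VBES23] combine linear temporal logic with extended regular expressions, which have intersection and complement, over an alphabet given by a Boolean algebra $\mathcal A$. They prove that this logic, RLTL, captures ω-regularity modulo $\mathcal A$. The direction from automata to formulas uses the classical decomposition $\bigcup_i R_iS_i^\omega$, which is expensive in two ways:

- *Length.* Removing alternation is exponential [MH84], and converting the result to regexes is exponential again. For standard regexes the second step cannot be improved [EZ76].
- *Star height.* The nesting of stars grows with the automaton. For standard regexes this is unavoidable [Egg63]. Whether one level suffices in the presence of complement is the generalized star-height problem [PST92].

So expressive completeness leaves open whether an automaton can actually be written down as a formula. We show that it can, after one addition to the logic: a regex may contain a *lookahead test* $\varphi?$, which consumes no input and checks $\varphi$ at the current position. Such tests are standard in dynamic logics [DV13] and in regex engines [BMvL21, ZVE24].

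### 1.1 Positions as states

One iteration of a star passes nothing to the next except the position where it stopped. With lookahead, that position can carry information.

Suppose for a moment that the word has an end and that the automaton has $N$ states. Cut the word, from the end backwards, into cells of $N$ positions. Stopping $q$ positions before the last position of a cell records the state $q$, and the test

$$\langle(\top^N)^*\,\top^q\rangle\,\mathit{End}$$

reads it back. An iteration reads $q$, looks ahead to compute the state $q'$ after the next cell, and stops at the position that records $q'$.

Three obstacles remain:

- An infinite word has no end, so the cells must be derived from its content.
- After alternation is removed, $N$ is exponential, and so are the cells. We use complement to make a short regex evaluate a quantified Boolean formula.
- The displayed test contains a star, so the height is at least two. Without that star, a state can cross a long periodic factor only at the price of an unknown shift. We construct a code that turns this shift into an error that cancels.

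### 1.2 Contributions and Overview

Let $\mathit{RLTL}^?_{\mathcal A}$ denote the logic with tests. We give:

- short formulas for space-bounded computations on exponentially long windows of the input (Section 3);
- a polynomial-time translation of alternating Büchi automata modulo $\mathcal A$ into $\mathit{RLTL}^?_{\mathcal A}$, which needs neither minterms nor satisfiability checks (Section 4);
- for formulas without regex intersection and complement, an upper bound $m^{O(\log m)}$ for nondeterministic automata of size $m$, and an exponential lower bound for alternating automata (Section 4);
- expressions of star height one, with bounded lookahead, for all regular languages (Section 5).

The proofs depend on lookahead. We do not obtain these bounds for RLTL without tests, and we do not settle the generalized star-height problem in its classical form.

Section 6 discusses related work, Section 7 lists open problems, and Section 8 concludes. Three proofs are in the appendix.

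## 2 Preliminaries

Fix an effective Boolean algebra $\mathcal A$ with domain $\mathbb D$. We let $\alpha$ range over its predicates, and $\top$ is the true predicate. For $w\in\mathbb D^\omega$, the factor at positions $i,\dots,j-1$ is written $w[i,j)$.

### 2.1 RLTL with Lookahead

Regexes $R$ and formulas $\varphi$ are given by

$$R ::= \alpha \mid () \mid \varphi? \mid R\lor R \mid R\cdot R \mid R^* \mid R\land R \mid {\sim}R$$

$$\varphi ::= \alpha \mid \neg\varphi \mid \varphi\land\varphi \mid \varphi\lor\varphi \mid \mathbf X\varphi \mid \varphi\,\mathbf U\,\varphi \mid \langle R\rangle\varphi \mid R^\omega .$$

A regex *matches* intervals $(i,j)$ of $w$, with $i\le j$. The regex $\alpha$ matches $(i,i+1)$ if $w_i$ satisfies $\alpha$. The regex $()$ matches every $(i,i)$, and $\varphi?$ matches $(i,i)$ if $\varphi$ holds at $i$. The other regex operators and the LTL operators have their usual meaning. In addition:

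- $\langle R\rangle\varphi$ holds at $i$ if $R$ matches some $(i,j)$ such that $\varphi$ holds at $j$.
- $R^\omega$ holds at $i$ if there are $i=i_0<i_1<\cdots$ such that $R$ matches every $(i_t,i_{t+1})$.

A formula defines the set of words in which it holds at position $0$. The formula $\langle R\rangle\varphi$ is the existential suffix implication of [VBES23] applied to $R\cdot\top$, so tests are the only new construct.

A formula is *standard* if its regexes contain neither $\land$ nor $\sim$. Its *length* is the number of nodes in its syntax tree, with a predicate counted as one node. Nothing is shared, and $R^t$ abbreviates $t$ copies of $R$. The *star height* is the maximal nesting of $*$, including stars inside tests.

### 2.2 Automata Modulo $\mathcal A$

An $\mathit{NBW}_{\mathcal A}$ is a nondeterministic Büchi automaton whose transitions are guarded by predicates. Its size is the number of states plus the number of transitions.

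An $\mathit{ABW}_{\mathcal A}$ is an alternating Büchi automaton as in [VBES23]. Each state has a nested if-then-else term whose conditions are predicates and whose leaves are positive Boolean formulas over states. Its size is the total size of these terms and of the initial formula.

The *type* of a letter is the vector of truth values of the automaton's predicates on that letter. A *succinct* $\mathit{NBW}_{\mathcal A}$ has states $\{0,1\}^n$ and $k$ predicates. Boolean circuits specify its initial states, its accepting states, and its transitions as triples (state, type, state). Its size is $n+k$ plus the size of the circuits.

**Lemma 1** [MH84]. *An $\mathit{ABW}_{\mathcal A}$ can be converted in polynomial time into an equivalent succinct $\mathit{NBW}_{\mathcal A}$.*

*Proof.* This is the breakpoint construction. Let $F$ be the set of accepting states. The new states are the pairs $(S,O)$ of sets of states with $O\subseteq S\setminus F$. A pair is accepting if $O=\emptyset$, and it is initial if in addition $S$ satisfies the initial formula.

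A transition to $(S',O')$ requires that $S'$ satisfy the transition formula of every state in $S$. If $O=\emptyset$, it also requires $O'=S'\setminus F$. Otherwise it requires that $O'\cup(S'\cap F)$ satisfy the transition formula of every state in $O$. Each condition has a circuit of polynomial size. ∎

### 2.3 Periods and Primes

Given $P\ge1$, a *window* is a factor of length $2P$. It is *irregular* if it has no period $\le P$.

**Lemma 2.** *Two occurrences of the same irregular window are more than $P$ apart. A finite or infinite word of length at least $2P$ without irregular windows has a period $\le P$, namely the least period of any of its windows.*

We also use Chebyshev's estimates. For every $B\ge2$ there are coprime squarefree numbers $P_1,P_2\ge B$ with $P_1P_2\le B^{O(1)}$ whose prime factors are all $O(\log B)$.

## 3 Window Machines

A *window machine* over formulas $\theta_1,\dots,\theta_k$ is a nondeterministic machine with configurations in $\{0,1\}^s$. It is started at a position $x$ of a word. In each configuration it asks a query $(j,i)$ with $i<2^s$, and it is told whether $\theta_j$ holds at $x+i$.

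One circuit maps a configuration to its query. A second circuit decides, given the configuration and the answer, which configurations may follow. The machine *accepts at $x$* if it can get from a designated initial configuration to a designated final one. Its *space* is $s$, and its *size* is $s+k$ plus the size of the circuits.

We describe machines as algorithms. An algorithm with work space $s$ and a read-only input of length $m$ yields a machine with space $O(s+\log m)$, whose circuits can be built in time polynomial in $s+m$.

**Lemma 3 (Window).** *Let $H$ be a window machine of space $s$ and size $c$ over formulas of length at most $\ell$. There is a formula $[H]$ that holds exactly where $H$ accepts. It can be chosen*

*(a) of length $2^{O(s^2)}\ell$, and standard if the $\theta_j$ are standard; or*

*(b) of length $c^{O(1)}\ell$, and constructed in polynomial time.*

*Proof.* Let $\mathit{Reach}_t(u,v)$ say that $v$ is reachable from $u$ in at most $2^t$ steps. We must express $\mathit{Reach}_s$ for the initial and final configurations.

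(a) For fixed $u$ and $v$, $\mathit{Reach}_0(u,v)$ is a constant, a formula $\mathbf X^i\theta_j$, or the negation of such a formula. Expand

$$\mathit{Reach}_{t+1}(u,v)=\bigvee_e \mathit{Reach}_t(u,e)\land\mathit{Reach}_t(e,v).$$

Each of the $s$ levels multiplies the length by $O(2^s)$.

(b) We first write acceptance as a closed quantified formula $\Phi$. Every variable $z$ has its own prime $p_z$ and ranges over the residues modulo $p_z$. A variable used as a bit is read as true when it is nonzero.

The first $s$ primes belong to *address variables*. Let $P_0\ge2^s$ be their product. The values of these variables determine a number below $P_0$, the *address*. The atoms of $\Phi$ are the equations $z=r$ with $r$ a constant, and the statements $\mathit{Ask}_j$: "$\theta_j$ holds at $x$ plus the address".

To express $\mathit{Reach}_0(u,v)$, quantify existentially over the gates of the two circuits, the answer bit and the address. A further circuit computes the residues of the queried offset and ties them to the address. Then put

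$$\mathit{Reach}_{t+1}(u,v)=\exists e\,\forall u',v'\,\big[\big((u',v')=(u,e)\lor(u',v')=(e,v)\big)\to\mathit{Reach}_t(u',v')\big].$$

Since $\mathit{Reach}_t$ occurs once on the right, $\Phi$ has size $c^{O(1)}$. All primes used are therefore $c^{O(1)}$. Let $\Pi$ be their product.

For squarefree $B$, define

$$\mathit{Mult}(B)=\bigwedge_{\text{primes }p\mid B}(\top^p)^*,\qquad \mathit{Pos}(B)=\mathit{Mult}(B)\land(\top\cdot\top^*),\qquad \mathit{Below}(B)={\sim}(\mathit{Pos}(B)\cdot\top^*).$$

These match the intervals whose length is a multiple of $B$, a positive multiple of $B$, and less than $B$, respectively.

An interval $(x,x+L)$ represents the valuation $z\mapsto L\bmod p_z$. Write $\Phi$ using only $\neg$, $\land$ and $\exists$, and translate it into a regex as follows:

$$\begin{aligned}
E(z=r)&=(\top^{p_z})^*\cdot\top^r, & E(\neg\Psi)&={\sim}E(\Psi),\\
E(\mathit{Ask}_j)&=\mathit{Below}(P_0)\cdot\theta_j?\cdot\mathit{Mult}(P_0), & E(\Psi\land\Psi')&=E(\Psi)\land E(\Psi'),\\
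E(\exists z\,\Psi)&=E(\Psi)\cdot\big(\mathit{Mult}(\Pi/p_z)\land\mathit{Below}(\Pi)\big).
\end{aligned}$$

We claim that if $\Psi$ has quantifier depth $h$ and $L\ge h\Pi$, then $E(\Psi)$ matches $(x,x+L)$ exactly when $\Psi$ is true under the valuation of $L$.

The proof is by induction on $\Psi$. In $E(\mathit{Ask}_j)$ the first factor must have length $L\bmod P_0$, which is the address. In $E(\exists z\,\Psi)$ the first factor has one of the lengths $L-t\Pi/p_z$ with $0\le t<p_z$. These lengths are at least $(h-1)\Pi$. They take every residue modulo $p_z$ and leave all other residues unchanged. The remaining cases are immediate.

Finally, let $h$ be the quantifier depth of $\Phi$ and put $[H]=\langle E(\Phi)\land\mathit{Pos}(\Pi)^h\rangle\top$. Each node of $\Phi$ contributes $c^{O(1)}+\ell$ symbols. ∎

**Example 1.** Take two variables with primes $2$ and $3$. Quantifying the second one amounts to the regex $E\cdot(()\lor\top^2\lor\top^4)$. It shortens the interval in a way that preserves the parity of its length and chooses its residue modulo $3$ freely. Both endpoints stay inside the original interval, and $E$ is written only once.

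**Lemma 4 (Jump).** *Suppose that a deterministic window machine, started at $x$, computes a number $t(x)<2^s$. Then some regex matches exactly the intervals $(x,x+t(x))$. It can be chosen as in either case of Lemma 3.*

*Proof.* In case (a), take $\bigvee_{t<2^s}[t(x)=t]?\cdot\top^t$. In case (b), take

$$\mathit{Below}(P_0)\land\bigwedge_{\text{primes }p\mid P_0}\ \bigvee_{r<p}\,[t(x)\equiv r\bmod p]?\cdot(\top^p)^*\cdot\top^r .$$

The bracketed tests come from Lemma 3. ∎

## 4 From Automata to Formulas Modulo $\mathcal A$

**Theorem 1 (Translation).**

1. *A succinct $\mathit{NBW}_{\mathcal A}$ of size $m$ has an equivalent formula of length $m^{O(1)}$, computable in polynomial time. It also has an equivalent standard formula of length $2^{m^{O(1)}}$.*
2. *An $\mathit{NBW}_{\mathcal A}$ of size $m$ has an equivalent standard formula of length $m^{O(\log m)}$.*

One construction proves both parts. Number the states $0,\dots,N-1$. Choose $P_1,P_2\ge N$ as in Section 2.3 and put $P=P_1P_2$.

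All machines below use space $s=m^{O(1)}$ in part 1 and $s=O(\log m)$ in part 2. This is enough to store a few states and a few offsets of size $O(P)$. Windows and periods refer to the sequence of types of $w$.

### 4.1 Anchors and Cells

Let $\mathit{Irr}$ hold at $x$ if the window starting at $x$ is irregular. Let $\mathit{Min}$ hold at $x$ if the window at $x+P$ is irregular and is lexicographically smaller than the irregular windows at all other positions of $[x,x+2P]$.

Both conditions are decided by window machines over the predicates of the automaton, so Lemma 3 turns them into formulas. An *anchor* is a position that satisfies

$$\mathit{Anchor}=\mathit{Min}\lor\big(\mathit{Irr}\land\neg\mathbf X(\top\,\mathbf U\,\mathit{Irr})\big).$$

**Lemma 5.** *Distinct anchors are at least $P$ apart. If there is no anchor at or after $x$, then the types from $x$ on have a period $\le P$.*

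*Proof.* Suppose $\mathit{Min}$ holds at two positions at distance at most $P$. Then each of the two central windows is smaller than the other, which is impossible. The second disjunct holds only at the last irregular window, and that window lies at least $P$ after every position satisfying $\mathit{Min}$. This proves the first claim.

For the second claim, by Lemma 2 it suffices to find an anchor at or after $x$ whenever some irregular window starts there or later. If there are finitely many irregular windows, the last one gives an anchor.

Otherwise, let $u$ be the least irregular window that occurs infinitely often. Near a sufficiently late occurrence of $u$, no irregular window is smaller than $u$. By Lemma 2, no other window within distance $P$ equals $u$. So $\mathit{Min}$ holds infinitely often. ∎

If $a$ is the first anchor at or after $x$, the *phase* of $x$ is $\mathit{ph}(x)=(a-x)\bmod P$. The phase is undefined if there is no such anchor.

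Put $A=(\neg\mathit{Anchor})?\cdot\top$. For a prime $p\mid P$ and $r<p$, the formula

$$\theta_{p,r}=\langle(A^p)^*\cdot A^r\rangle\,\mathit{Anchor}$$

says that the phase is defined and congruent to $r$ modulo $p$. A machine that queries these formulas can therefore compute phases.

A *cell* is an interval of $P$ consecutive positions whose phases are $P-1,\dots,1,0$, in this order. Put $\mathit{base}(x)=x+\mathit{ph}(x)+1$. All positions of a cell have the same base, namely the position that follows the cell.

**Lemma 6.** *For every position $b$, either $[b,b+3P)$ contains a cell, or the types from $b+P$ on have a period $\le P$.*

*Proof.* If there is no anchor at or after $b+P-1$, apply Lemma 5. Otherwise let $a$ be the first such anchor.

The interval $[b,b+P-1)$ contains at most one anchor. Let $b'$ be the position after that anchor, or $b'=b$ if there is none. Then $b'\le b+P-1$ and $a\ge b'+P-1$, and $[b',a)$ contains no anchor.

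Let $\sigma$ be the least of $a,a-P,a-2P,\dots$ that is at least $b'+P-1$. Then $(\sigma-P,\sigma]$ is a cell, and $\sigma<b+3P$. ∎

Call $b$ *terminal* if $[b,b+3P)$ contains no cell. Otherwise let $\mathit{next}(b)$ be the base of the first cell in that interval.

### 4.2 The Formula

A position $x$ with a defined phase stores two numbers:

$$\mathit{src}(x)=\mathit{ph}(x)\bmod P_1,\qquad \mathit{tgt}(x)=\mathit{ph}(x)\bmod P_2.$$

By the Chinese remainder theorem, every cell stores every pair of states.

Write $b=\mathit{base}(x)$. We use three tests and two regexes at $x$. The tests are false if the phase is undefined or if a number they use is not a state.

- $\mathit{Run}$: $b$ is not terminal, and the automaton has a path from $\mathit{src}(x)$ to $\mathit{tgt}(x)$ on $w[b,\mathit{next}(b))$.
- $\mathit{Acc}$: the same, for a path that visits an accepting state.
- $\mathit{Lasso}$: $b$ is terminal, and $w[b,\infty)$ is accepted from $\mathit{src}(x)$.
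- $\mathit{Jump}$ moves to the first position $y$ of the cell preceding $\mathit{next}(b)$ with $\mathit{src}(y)=\mathit{tgt}(x)$. If there is no such position, it stays at $x$.
- $\mathit{Guess}$ matches the intervals of lengths $0,P_1,\dots,(P_2-1)P_1$.

The three tests are decided by window machines over the predicates and the $\theta_{p,r}$. For $\mathit{Run}$ and $\mathit{Acc}$, the machine guesses the path.

For $\mathit{Lasso}$, Lemma 6 shows that the types are periodic from $b+P$ on. The machine finds the period as the least period of the window at $b+P$. It then searches for a reachable accepting cycle in the product of the automaton with a lasso of at most $2P$ positions.

The regex $\mathit{Jump}$ comes from Lemma 4, since $y-x\le4P$. The regex $\mathit{Guess}$ is $\mathit{Mult}(P_1)\land\mathit{Below}(P)$, or an explicit union when we want a standard formula. Now define

$$\begin{aligned}
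\mathit{Step}&=\mathit{Run}?\cdot\mathit{Jump}\cdot\mathit{Guess},\\
\mathit{AccStep}&=\mathit{Acc}?\cdot\mathit{Jump}\cdot\mathit{Guess},\\
\mathit{Rest}&=(\mathit{Step}^*\cdot\mathit{AccStep})^\omega\ \lor\ \langle\mathit{Step}^*\rangle\mathit{Lasso}.
\end{aligned}$$

**Lemma 7 (Invariance).** *Let $Z$ be a cell with base $b$, and let $q$ be a state. The suffix $w[b,\infty)$ is accepted from $q$ if and only if $\mathit{Rest}$ holds at some $x\in Z$ with $\mathit{src}(x)=q$.*

*Proof.* Where $\mathit{Run}$ holds, $\mathit{Step}$ leads from $x$ to exactly those positions $y$ of the cell preceding $\mathit{next}(\mathit{base}(x))$ that satisfy $\mathit{src}(y)=\mathit{tgt}(x)$. The same is true of $\mathit{AccStep}$ where $\mathit{Acc}$ holds.

($\Leftarrow$) The paths that witness consecutive steps read consecutive factors of $w$, and each starts in the state where the previous one ends. In the first disjunct they form a run with infinitely many accepting visits. In the second they form a finite path, which $\mathit{Lasso}$ extends to an accepting run.

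($\Rightarrow$) Fix an accepting run. Put $b_0=b$, and put $b_{j+1}=\mathit{next}(b_j)$ as long as $b_j$ is not terminal. Let $q_j$ be the state of the run at $b_j$. In the cell preceding $b_j$, choose $x_j$ with $\mathit{src}(x_j)=q_j$ and, unless $b_j$ is terminal, $\mathit{tgt}(x_j)=q_{j+1}$.

Then $\mathit{Step}$ matches each $(x_j,x_{j+1})$. If the sequence is infinite, $\mathit{AccStep}$ matches infinitely many of these intervals. If it is finite, $\mathit{Lasso}$ holds at its last element. ∎

*Proof of Theorem 1.* The formula is $[H]$ for one more window machine $H$, started at position $0$, which may also query $\mathit{Rest}$.

If $0$ is terminal, $H$ decides acceptance by the lasso search. Otherwise it guesses a position $x$ in the cell preceding $\mathit{next}(0)$. It checks that $\mathit{Rest}$ holds at $x$, and that some path on $w[0,\mathit{next}(0))$ leads from an initial state to $\mathit{src}(x)$. By Lemma 7, $H$ accepts exactly when the automaton does.

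Lemmas 3 and 4 are applied in three nested layers: for the anchors, for the steps, and for $H$. In case (b) each layer multiplies the length by $m^{O(1)}$. In case (a) each layer multiplies it by $2^{O(s^2)}$. The remaining parts of the construction contribute factors within the same bounds. ∎

### 4.3 Consequences and a Lower Bound

Lemma 1 and Theorem 1 give the main result.

**Corollary 1.** *Every $\mathit{ABW}_{\mathcal A}$ can be translated in polynomial time into an equivalent formula of $\mathit{RLTL}^?_{\mathcal A}$.*

The translation only copies predicates, so it never calls the decision procedure of $\mathcal A$. It applies to any formalism with succinct Büchi automata of polynomial size. An example is LTL with past operators and an outer block of existential propositional quantifiers, through the usual tableau.

Theorem 1(2) also has a version for finite words. Apply it to $L\cdot\#^\omega$, where $\#$ is a fresh letter. All anchors and steps then lie before the first $\#$, so the ω-closure can be dropped, and a subformula evaluated beyond that point has a constant value. Hence every nondeterministic finite automaton of size $m$ has a standard regex with positive and negative lookahead of length $m^{O(\log m)}$. Without lookahead, exponential length is necessary [EZ76].

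The Boolean regex operators cannot both be dropped from Corollary 1.

**Theorem 2 (Lower bound).** *Suppose that $\mathcal A$ has a predicate $\alpha$ such that both $\alpha$ and its negation are satisfiable. There are $\mathit{ABW}_{\mathcal A}$ of size $O(n^2)$ for which every equivalent standard formula has length $\Omega(2^n)$.*

## 5 Star Height One

A test is *bounded* if it is a Boolean combination of formulas $\mathbf X^i\alpha$.

**Theorem 3 (Star height).** *For every regular language $L\subseteq\mathbb D^*$ modulo $\mathcal A$ there is a regex $R$ of star height at most one, with bounded tests and without complement, such that $R$ matches $(i,j)$ in $w$ exactly when $w[i,j)\in L$.*

The tests may inspect letters beyond $j$, but the outcome does not depend on those letters. Together with the decomposition $\bigcup_i R_iS_i^\omega$, the theorem shows that every ω-regular language modulo $\mathcal A$ is defined by a formula $\bigvee_i\langle R_i\rangle S_i^\omega$ with all $R_i$ and $S_i$ of this form.

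### 5.1 A Code for Unknown Shifts

Deep inside a long periodic factor, bounded tests say nothing about the distance to its end. A star can still cross the factor in steps of a fixed length $d$. If it enters at offset $i$, it then sees $\kappa-i$ modulo $d$ at the other end, where $\kappa$ is the unknown length of the factor.

We want this shift to change a message in $\mathbb F_2^n$ only by adding a vector that does not depend on the message. The next lemma achieves this. It lets each message be sent in many ways, some of which the receiver rejects.

**Lemma 8 (Shift code).** *For every $n$ there are a modulus $d$, sets $I_x,O_x\subseteq\mathbb Z_d$ for $x\in\mathbb F_2^n$, and a map $f:\mathbb Z_d\to\mathbb F_2^n$ such that, for all $x$ and $y$,*

$$I_x+O_y=\{\kappa\mid f(\kappa)=x+y\}.$$

*Proof.* Codes for coprime moduli can be multiplied coordinatewise. It therefore suffices to treat $n=1$, with $d=d_1\cdots d_r$ a product of any $r=40$ distinct primes $d_j\ge7$. Identify $\mathbb Z_d$ with $\mathbb Z^r/\Lambda$, where $\Lambda$ is generated by the vectors $d_je_j$.

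*A colouring.* We claim that there is a map $G:\mathbb Z^r\to\mathbb F_2$ with two properties:

- $G(b+3e_j)=G(b)+1$ for all $b$ and $j$;
- every $b$ has a *good direction* $j$, meaning that $G(b-e_j)=G(b)=G(b+e_j)$.

Choose $G$ uniformly at random on $\{0,1,2\}^r$ and extend it by the first property. The points $b$ and $b\pm e_j$ are distinct modulo $3$, so $b$ has no good direction with probability $(3/4)^r$.

This event depends only on $b$ modulo $3$, and it involves $2r+1$ of the random values. It therefore shares a value with at most $(2r+1)^2$ events, itself included. We have $\mathrm e\cdot(3/4)^{40}\cdot81^2<1$. By the Lovász local lemma [EL75], some choice of $G$ avoids all the events.

*The code.* In coordinate $j$, split $[0,d_j)$ into three intervals of length at least $2$ and extend this partition periodically. Number the intervals consecutively, and let $\beta(z)\in\mathbb Z^r$ list the numbers of the intervals that contain the coordinates of $z$. Put

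$$F=G\circ\beta,\qquad \chi(z)=z_1+\dots+z_r\bmod2,\qquad f=F+\chi.$$

Adding $d_je_j$ to the argument flips both $F$ and $\chi$, so $f$ is well defined on $\mathbb Z_d$. With $C=\{0,1\}^r$, let

$$I_x=\{i\in C\mid\chi(i)=x\},\qquad O_y=\{o\mid F\text{ is constant on }o+C\text{ and }f(o)=y\},$$

both taken modulo $\Lambda$. The conditions defining $O_y$ are invariant under $\Lambda$.

If $i\in I_x$ and $o\in O_y$, then $f(o+i)=F(o)+\chi(o)+\chi(i)=y+x$. This proves one inclusion.

Conversely, suppose $f(\kappa)=x+y$, and let $j$ be a good direction of $\beta(\kappa)$. For $l\ne j$, choose $i_l\in\{0,1\}$ so that $\kappa_l-i_l$ and $\kappa_l-i_l+1$ both lie in the interval of $\kappa_l$. Choose $i_j$ so that $\chi(i)=x$.

On the cube $\kappa-i+C$, the map $\beta$ takes only the values $\beta(\kappa)$ and $\beta(\kappa)\pm e_j$. So $F$ is constant on this cube. It follows that $f(\kappa-i)=f(\kappa)+x=y$, and hence $\kappa-i\in O_y$. ∎

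### 5.2 The Expression

We need markers that are determined by a bounded lookahead. The following is a one-sided form of Krieger's marker lemma [Kri82].

**Lemma 9 (Marks).** *For every finite alphabet and every $N$ there are a constant $K\ge N$ and a rule that marks a position according to the next $K$ letters, with the following properties. Distinct marks are at least $N$ apart. If $[i,j)$ contains no mark and $j>i+K$, then $w[i+K,j)$ has a period $\le N$.*

*Proof of Theorem 3.* Take a complete deterministic automaton for $L$ with state set $Q$. Identify each letter with the map it induces on $Q$. This gives a finite alphabet, each member of which is defined by a predicate.

Let $V=\mathbb F_2^Q$, with basis vectors $e_q$. A word $u$ acts linearly on $V$ by $e_q\cdot u=e_{q\cdot u}$. Put $N=|V|$ and identify $V$ with the numbers $0,\dots,N-1$.

Take the code of Lemma 8 for $V$, with the elements of $\mathbb Z_d$ represented by $0,\dots,d-1$. Take the marks of Lemma 9. Let $W>K$ be a multiple of $N!\cdot|Q|!$. Then every word of length $W$ with a period $\le N$ acts idempotently.

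Write $\mathit{dist}(y)$ for the distance from $y$ to the first mark at or after $y$. It may be infinite. We say that a position $y$ *holds the value $x$* if $\mathit{dist}(y)=x<N$.

*The moves.* From a mark $a$, with $a'$ the next mark, the regex $\mathit{Depart}_x$ moves as follows:

- If $a'-a<(d+2)W$, it moves to the position before or at $a'$ that holds $x\cdot w[a,a')$.
- Otherwise, and also if there is no next mark, it moves to $a+2W+iW$ for any $i\in I_{x'}$, where $x'=x\cdot w[a,a+2W)$.

From a position $y$, the regex $\mathit{Move}$ does one of the following:

1. If $y$ holds $x$, it advances $x$ letters and performs $\mathit{Depart}_x$.
2. If $\mathit{dist}(y)\ge(d+1)W$, it advances $dW$ letters.
3. If $W\le\mathit{dist}(y)<(d+1)W$ and $\lfloor\mathit{dist}(y)/W\rfloor\bmod d\in O_v$, it moves to the position before or at $a'=y+\mathit{dist}(y)$ that holds $v\cdot w[y,a')$.

Each move has bounded length and depends on a bounded number of letters. So $\mathit{Depart}_x$ and $\mathit{Move}$ are finite unions of regexes $\theta?\cdot\top^t$ with $\theta$ bounded, and they contain no star.

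*One gap.* Let $a<a'$ be consecutive marks. We claim that a departure from $a$ with value $x$ reaches exactly one of the $N$ positions that hold a value for $a'$, and that this value is

$$x\cdot w[a,a')+c,$$

where $c$ does not depend on $x$. For a short gap this holds with $c=0$.

For a long gap, Lemma 9 gives $w[a+W,a')=z^{\kappa+1}\rho$, where $|z|=W$, $|\rho|<W$ and $\kappa\ge d$. The word $z$ acts idempotently. After departing with offset $i$, the distance to $a'$ is $(\kappa-i)W+|\rho|\ge W$.

Rule 2 now applies until the distance is $tW+|\rho|$, with $1\le t\le d$ and $t\equiv\kappa-i\pmod d$. Rule 1 never applies on the way, since $W>N$.

By Lemma 8, rule 3 can then apply only with $v=x'+f(\kappa)$, and it does apply for at least one $i\in I_{x'}$. The value reached is

$$(x'+f(\kappa))\cdot z^t\rho=x'\cdot z\rho+f(\kappa)\cdot z\rho.$$

The first summand equals $x\cdot w[a,a')$, and the second does not depend on $x$. This proves the claim.

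*Cancelling the error.* Let $\mathit{Mark}$ be the bounded test for a mark, and define

$$\mathit{Aff}_{x,v}=\mathit{Mark}?\cdot\mathit{Depart}_x\cdot\mathit{Move}^*\cdot(\mathit{dist}=v)?\cdot\top^v .$$

Compose the affine maps of consecutive gaps. We find that $\mathit{Aff}_{x,v}$ matches $(a,a')$ exactly when $a<a'$ are marks and $v=x\cdot w[a,a')+c(a,a')$, with $c(a,a')$ independent of $x$. Hence

$$\mathit{Core}_{q,q'}=\bigvee_{v\in V}\mathit{Aff}_{0,v}\land\mathit{Aff}_{e_q,\,v+e_{q'}}$$

matches exactly the nonempty intervals from a mark to a mark that take $q$ to $q'$.

*The two ends.* Consider an interval with no mark in its interior. By Lemma 9, its factor is either shorter than $2W$, or belongs to a language $uz^*\rho$ with $|u|=2W$, $|z|=W$ and $|\rho|<W$, where $u$ ends in $z$ and $z$ acts idempotently. All words of such a language induce the same map on $Q$.

There are finitely many such short words and languages. Let $T_{q,q'}$ be the union of those that take $q$ to $q'$. With $q_0$ the initial state and $q_f$ ranging over the accepting states, put

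$$R=\bigvee_{q,q_f}T_{q_0,q}\cdot T_{q,q_f}\ \lor\bigvee_{q,q',q_f}T_{q_0,q}\cdot\mathit{Core}_{q,q'}\cdot T_{q',q_f}.$$

Every match of $R$ reads a word of $L$. Conversely, a factor in $L$ is matched by splitting it at its first and last marks, or at its end if it has no mark. No star of $R$ occurs inside another. ∎

## 6 Related Work

*Automata to expressions.* The exponential lower bound for standard regexes is due to Ehrenfeucht and Zeiger [EZ76], and it holds over fixed alphabets as well [GH08, GN12]. The logics of [VBES23] and [DV13] are shown expressively complete by way of such regexes. We know of no earlier translation into these logics, with or without tests, that avoids this exponential step. Boker, Lehtinen and Sickert [BLS22] study the corresponding question for counter-free automata and plain LTL.

*Lookahead.* Work on regexes with lookahead has concentrated on matching and on translations into automata [BMvL21, ZVE24]. Theorem 1 concerns the opposite direction.

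*Positions as states.* Encoding a state by a position within a block is known from Thomas's proof that one set quantifier suffices on words [Tho82], and from work on monadic transitive closure [BM92]. Those arguments address expressiveness, and a block boundary can be located there by counting from the start of the word. Lemma 3 combines Savitch's doubling [Sav70] with two devices of Stockmeyer and Meyer [SM73]: reusing one subformula under a universal quantifier, and coding bits by residues modulo primes.

*Star height.* Pin, Straubing and Thérien [PST92] prove generalized star height one for several classes of group languages. Cancelling an unknown additive error by subtraction is familiar from catalytic computation [BCKLS14]. We also recall affine updates being used in this way in OpenAI preprints from 2026, which announce a constant bound on generalized star height without lookahead. We have not been able to check those preprints, and no proof here depends on them. A bound larger than one without lookahead is incomparable with Theorem 3. We know of no earlier version of Lemma 8.

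## 7 Future Work

*Removing the tests.* Does Corollary 1 hold for RLTL without tests? Does Theorem 3? The second question is the generalized star-height problem, and Theorem 3 reduces it to the removal of bounded lookahead from a single star.

*Sharper bounds.* We do not know whether the bound $m^{O(\log m)}$ is optimal for standard formulas. We also do not know whether intersection alone, without complement, suffices for Corollary 1. The expressions of Theorem 3 are very large, and it is open whether height one and polynomial length can be achieved together.

## 8 Conclusion

Lookahead lets the iterations of a star pass a state along through their positions. With it, extended regular expressions modulo $\mathcal A$ express every alternating Büchi automaton in polynomial length, and a single level of stars expresses every regular language.

## A Proofs

*Proof of Lemma 2.* Two occurrences of a window at distance $\delta\le P$ give that window the period $\delta$. This proves the first claim.

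For the second, let two consecutive windows have least periods $p,p'\le P$. Their overlap has length $2P-1$ and has both periods. By the theorem of Fine and Wilf [FW65], it has period $\gcd(p,p')$. The overlap contains a full period of each window, so both windows have period $\gcd(p,p')$, and hence $p=p'$. All windows therefore have the same least period, which is then a period of the whole word. ∎

*Proof of Theorem 2.* Let the letter $a$ satisfy $\alpha$ and let the letter $b$ violate it. Choose a prime $p$ with $2^{n-1}\le p<2^n$.

The automaton has non-accepting states $(j,\beta)$ for $j<n$ and $\beta\in\{0,1\}$. The state $(j,\beta)$ is to accept $a^kb^\omega$ exactly when bit $j$ of $k\bmod p$ is $\beta$. On a letter outside $\alpha$, it moves to true if $\beta=0$ and to false otherwise. On a letter in $\alpha$, it expresses bit $j$ of $(r+1)\bmod p$ in terms of the bits of $r$. This is a positive formula of size $O(n)$ over the states. With initial formula $\bigwedge_j(j,0)$, the automaton has size $O(n^2)$ and accepts $a^kb^\omega$ exactly when $p\mid k$.

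Let $\varphi$ be a standard formula, and put $D=2|\varphi|+1$. We show by induction that the truth value of each subformula on $a^kb^\omega$ is eventually periodic in $k$, with a period whose prime factors are at most $D$. This is clear for predicates, Boolean connectives and $\mathbf X$.

For $\langle R\rangle\psi$, take an automaton for $R$ with at most $2|R|$ states, in which tests label ε-transitions. Let $v_k$ be the Boolean vector of the states from which, on $a^kb^\omega$, the final state can be reached at a position satisfying $\psi$. Then

$$v_{k+1}=A_kv_k\lor c_k,$$

where the matrix $A_k$ and the vector $c_k$ are determined by the values of the tests and of $\psi$ on $a^{k+1}b^\omega$.

A recurrence of the same form holds for $\mathbf U$, in dimension one. It also holds for $R^\omega$. There we add an edge from the final state to the initial state, and let $v_k$ list the states with a path that reads the whole word and uses this edge infinitely often.

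By induction, $(A_k,c_k)$ has an eventual period $e$ whose prime factors are at most $D$. Along each residue class modulo $e$, the vector $(v_k,1)$ then evolves by the powers of one Boolean matrix of dimension at most $D$. The powers of such a matrix have an eventual period dividing $\operatorname{lcm}(1,\dots,D)$. This completes the induction.

If $\varphi$ is equivalent to the automaton, every eventual period of its truth values is a multiple of $p$. Hence $2|\varphi|+1\ge p$. ∎

*Proof of Lemma 9.* Use windows of length $2N$, and list the irregular ones as $u_1,\dots,u_r$. In round $t$, *select* every starting position of $u_t$ whose distance from all previously selected positions exceeds $N$.

By Lemma 2, selected positions are more than $N$ apart. Every irregular window starts within distance $N$ of a selected position. Whether a position $y\ge rN$ is selected depends only on $w[y-rN,\,y+rN+2N)$.

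Mark $x$ if $x+rN$ is selected, and put $K=(2r+2)N$. A mark then depends only on the next $K$ letters, and marks are more than $N$ apart.

Suppose that $[i,j)$ contains no mark and $j>i+K$. Then no irregular window starts in the nonempty interval $[i+(r+1)N,\,j+(r-1)N)$. By Lemma 2, the factor covered by the windows starting in this interval has a period $\le N$. This factor contains $w[i+K,j)$. ∎
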